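# Formation of matter-wave soliton molecules at arbitrary separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two bright solitons released in phase and at rest always evolve into a single two-soliton molecule plus dispersing radiation, whatever their amplitudes and separation. For equal solitons with a relative velocity we obtain a nonperturbative energy criterion for binding. We then show that a bond length defined directly from the density obeys Newton's equation in a Morse potential exactly, for every amplitude ratio and every overlap. Finally we determine when binding fails in longer trains. The smallest number of equal in-phase solitons, with gaps of at least $L$ soliton widths, that can fail to form a single molecule is $(C+o(1))e^{L}$, with an explicit constant $C\simeq0.413$. Equally spaced trains bind at any length once the spacing exceeds a fixed value.

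*Introduction. —* The force between two distant solitons is exponentially weak and is attractive when they are in phase [1]. For trains, the same approximation gives the complex Toda chain [2]. Bound states of solitons have been observed in optical fibers [3] and, as breathers, in Bose-Einstein condensates [4].

Al Khawaja and Stoof [5] proposed to make a matter-wave molecule by releasing two in-phase solitons from a trap. They argued that this succeeds if the separation and the relative velocity are small enough. Their evidence was a simulation together with a Morse potential, which they extracted from the two-soliton solution [6] in the limit of nearly equal amplitudes. They noted that its coordinate departs from the observed separation at short range.

A sum of two solitons is, however, not a two-soliton solution. It radiates, and it may contain further solitons that fly away. Its fate is decided by the Zakharov-Shabat spectrum [7], which is known explicitly for a single sech pulse [8]. Klaus and Shaw proved that a real pulse with one hump contains only solitons at rest, and that this can fail for two humps [9]. They also bounded the number of resting solitons from below by the pulse area [10]. Escaping solitons do occur for in-phase pairs of rectangular pulses, and of sech pulses with other than the soliton area [11]. For two true solitons there are approximate eigenvalues [12] and rigorous results at large separation [13] or close to an exact multisoliton [14]. Two-hump pulses have also been treated in the semiclassical limit [15]. To our knowledge, no earlier result covers arbitrary separations and amplitudes.

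Here we treat that whole range. We first prove that the molecule always forms, then derive its exact equation of motion, and finally find the sharp limit to binding in soliton trains.

*Scattering estimates. —* After release, and with the coupling constant absorbed in $\psi$, the Gross-Pitaevskii equation reads
$$i\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi=0,\qquad \psi(x,0)=q(x).\tag{1}$$
It conserves $M=\int|\psi|^2$ and $E=\frac12\int(|\psi_x|^2-|\psi|^4)$. In-phase solitons at rest correspond to
$$q=\sum_{n=1}^Nq_n,\qquad q_n=\eta_n\,\mathrm{sech}\,\eta_n(x-x_n),\qquad\eta_n>0.\tag{2}$$

We use the quaternion units $\mathbf i=i\sigma_1$, $\mathbf j=i\sigma_2$, $\mathbf k=-i\sigma_3$, for which $\mathbf{jk}=\mathbf i$. The scattering problem is
$$\Phi'=\mathcal A\Phi,\qquad \mathcal A=\frac\lambda2\mathbf k+Q,\qquad Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix},\tag{3}$$
so that $Q=q\mathbf j$ for real $q$. For real $\lambda$, the solution that behaves as $e^{\lambda x\mathbf k/2}$ at $-\infty$ behaves as $e^{\lambda x\mathbf k/2}S$ at $+\infty$, with $S\in SU(2)$. We write $a=S_{11}$ and $b=S_{21}$.

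The following facts are standard [7]. The function $a$ is analytic in the upper half plane, continuous up to the real axis, and tends to 1 at infinity. On bounded subsets of $L^1$ it is Lipschitz in $q$, uniformly in $\lambda$. A zero $\lambda=-u+i\kappa$ describes a soliton of amplitude $\kappa$ and velocity $u$. If $q$ is real or even, then $a(-\bar\lambda)=\overline{a(\lambda)}$. If $a$ has no real zeros, then
$$M=2\sum_j\kappa_j+\int d\nu,\qquad E=\sum_j\Big(\kappa_ju_j^2-\frac{\kappa_j^3}3\Big)+\frac12\int\lambda^2d\nu,\tag{4}$$
where $d\nu=-\pi^{-1}\log|a|\,d\lambda\ge0$ is the radiation.

We say that a sum of $N$ solitons **binds** if $a$ has no real zeros and exactly $N$ zeros in the upper half plane, all simple and purely imaginary. For data with $q,q',xq\in L^2$, simple zeros and no real zeros, Theorem 1.1 of Ref. [16] gives the solution in any space-time cone, up to $O(t^{-1/2})$, as the multisoliton built from the zeros whose velocities lie in that cone. Its norming constants are Lipschitz functions of $x/t$. Binding therefore implies
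$$\psi(x,t)=\psi_{\rm mol}(x,t)+O(t^{-1/2})\tag{5}$$
on bounded intervals, where $\psi_{\rm mol}$ is a fixed $N$-soliton bound state. No soliton escapes.

To count zeros we use two observations. First, for $q=q_A(x)+q_B(x-R)$ and $R\to\infty$,
$$a(\lambda)=a_A(\lambda)a_B(\lambda)-b_A(\lambda)\overline{b_B(\bar\lambda)}\,e^{i\lambda R}+o(1)\tag{6}$$
uniformly in real $\lambda$. For pulses with disjoint compact supports this is an exact product of transfer matrices, valid for all complex $\lambda$. The general case follows by truncation. A single soliton has $b=0$ and one zero, so by the argument principle $N$ distant solitons have $N$ zeros. Under a deformation this number can change only when $a$ vanishes on the real axis.

Second, a real pulse of area $N\pi$, such as (2), has at least $N$ distinct imaginary zeros [10]. Indeed, for $\lambda=i\kappa$ the angle of a real solution of (3) obeys $\phi'=q-\frac\kappa2\sin2\phi$. Take the solutions with $\phi_-(-\infty)=0$ and $\phi_+(+\infty)=\pi/2$. The mismatch $\phi_-(0)-\phi_+(0)$ passes continuously from $(N-\frac12)\pi$ at $\kappa=0$ to $-\pi/2$ at $\kappa=\infty$, and each multiple of $\pi$ gives a zero.

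It follows that *the state (2) binds if it can be pulled apart while the angle*
$$\beta(\lambda)=\arccos|a(\lambda)|$$
*stays below $\pi/2$ for all real $\lambda$.*

To bound $\beta$, let $G(x)\in SU(2)$ become diagonal at $\pm\infty$. Then $Y=G^{-1}\Phi$ obeys $Y'=\mathcal BY$ with $\mathcal B=G^{-1}(\mathcal AG-G')$. Since $(|Y_{11}|^2)'=2\,\mathrm{Re}(\bar Y_{11}\mathcal B_{12}Y_{21})$, the angle $\arccos|Y_{11}|$ changes at a rate of at most $|\mathcal B_{12}|$. Hence $\beta\le\int|\mathcal B_{12}|\,dx$. We make two choices of $G$.

The first is the adiabatic frame familiar from two-level atoms. For real $q$ and $\lambda>0$, take $G=e^{-\vartheta\mathbf i/2}$ with $\tan\vartheta=2q/\lambda$. This diagonalizes $\mathcal A$, so
$$\beta\le\frac12\int\Big|\frac d{dx}\arctan\frac{2q}\lambda\Big|\,dx.\tag{7}$$

The second uses the usual Darboux matrices. Put $\theta_n=2\arctan e^{\eta_n(x-x_n)}$, so that $\theta_n'=q_n=\eta_n\sin\theta_n$. The matrix $D_n=\lambda-\eta_ne^{\theta_n\mathbf j}\mathbf k$ satisfies $D_n'=\frac\lambda2[\mathbf k,D_n]+q_n\mathbf jD_n$. So does the unitary matrix
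$$G_n=D_n(x)D_n(-\infty)^{-1}=\frac{\lambda^2+\eta_n^2e^{\theta_n\mathbf j}+\lambda\eta_n(1-e^{\theta_n\mathbf j})\mathbf k}{\lambda^2+\eta_n^2}.$$
For two solitons, the choice $G=G_2G_1$ gives $\mathcal B=\frac\lambda2\mathbf k+G^{-1}[Q_1,G_2]G_1$. Only the last term of $G_2$ fails to commute with $Q_1=q_1\mathbf j$. Therefore
$$\beta\le wI,\qquad w=\frac{2|\lambda|\eta_2}{\lambda^2+\eta_2^2}\le1,\qquad I=2\int q_1\sin\frac{\theta_2}2\,dx.\tag{8}$$

Giving a soliton a phase and a velocity only shifts $\lambda$ in $G_n$ and conjugates $G_n$ by a diagonal unitary matrix. This preserves $\|G_n-1\|\le2\sin(\theta_n/2)$. For arbitrary phases and velocities we thus have
$$\beta\le2I.\tag{9}$$
For unit amplitudes and $x_2-x_1=L$, direct integration gives
$$I(L)=\frac{4\,\mathrm{arccosh}\,e^L}{\sqrt{e^{2L}-1}},$$
which decreases with $L$.

*Soliton molecule formation. —* Our main result needs no smallness condition.

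**Theorem 1.** *For $N=2$, the state (2) binds for all $\eta_1,\eta_2>0$ and all $x_1,x_2$.*

It suffices to exclude real zeros of $a$ for all parameters. We show that (8) does so wherever (7) does not. By scaling and reflection, take $\eta_1=1$, $\eta_2=r\ge1$ and $x_1\le x_2$. Since $a(0)=\cos\int q=1$ and $|a|$ is even, we may suppose for contradiction that $\beta(\lambda)=\pi/2$ at some $\lambda>0$.

The pulse has at most two humps. This is clear if $x_1=x_2$. Otherwise its critical points lie in $(x_1,x_2)$ and are the zeros of
$$H(x)=2\log r+g\big(r(x_2-x)\big)-g(x-x_1),\qquad g(y)=\log\frac{\sinh y}{\cosh^2y}.$$
The function $g''=-\mathrm{csch}^2y-2\,\mathrm{sech}^2y$ has positive derivative for $y>0$. Hence $H'''<0$, and $H$ has at most three zeros.

For one hump, (7) gives $\beta\le\arctan(2\max q/\lambda)<\pi/2$. So there must be two maxima $h_1,h_2$, with a minimum $h_0=q(x_0)$ between them. The right side of (7) is then
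$$\arctan\frac{2h_1}\lambda+\arctan\frac{2h_2}\lambda-\arctan\frac{2h_0}\lambda.$$
This angle lies in $(0,\pi)$, and its cosine has the sign of $\lambda^2/4+h_0^2-(h_1-h_0)(h_2-h_0)$. As the angle is at least $\pi/2$, that expression is nonpositive.

Write $q_1(x_0)=s_1$ and $q_2(x_0)=rs_2$. Monotonicity of $q_1$ and $q_2$ on $(x_1,x_2)$ gives $h_1-h_0\le1-s_1$ and $h_2-h_0\le r(1-s_2)$. Therefore
$$0<\frac{\lambda^2}4\le r(1-s_1)(1-s_2)-(s_1+rs_2)^2.\tag{10}$$
Positivity of the right side implies both $s_2^2<1-s_2$ and $4s_1s_2<(1-s_1)(1-s_2)$, so
$$s_2<\Sigma(s_1):=\min\Big\{\frac58,\ \frac{1-s_1}{1+3s_1}\Big\}.$$
Equation (10) also gives
$$\frac{\lambda^2}{4r^2}\le\frac{1-s_1}r-\frac{s_1^2}{r^2}\le\frac{(1-s_1)^2}{4s_1^2}.$$
Hence $w\le W(s_1)$, where $W(s)=1$ for $s\le\frac12$ and $W(s)=2s(1-s)/[s^2+(1-s)^2]$ for $s\ge\frac12$.

Next we split the integral $I$ at $x_0$. The part $x>x_0$ is at most $2\int_{x_0}^\infty q_1=2\arcsin s_1$. For $x<x_0$ we use $q_1\le1$ and $\sin(\theta_2/2)\le e^{r(x-x_2)}$. That part is at most
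$$2e^{r(x_0-x_2)}=\frac{2s_2}{1+\sqrt{1-s_2^2}}\le\frac87s_2,$$
because $s_2<5/8$. Both $W$ and $\Sigma$ are nonincreasing. For $s_1\in[s_-,s_+]$, Eq. (8) thus gives
$$\beta\le W(s_-)\Big[2\arcsin s_++\frac87\Sigma(s_-)\Big].$$
Seven intervals cover all cases, with the last row rounded upward:

| $[s_-,s_+]$ | $[0,\frac13]$ | $[\frac13,\frac12]$ | $[\frac12,\frac35]$ | $[\frac35,\frac23]$ | $[\frac23,\frac34]$ | $[\frac34,\frac9{10}]$ | $[\frac9{10},1]$ |
|---|---|---|---|---|---|---|---|
| $W(s_-)$ | 1 | 1 | 1 | 12/13 | 4/5 | 3/5 | 9/41 |
| $\Sigma(s_-)$ | 5/8 | 1/3 | 1/5 | 1/7 | 1/9 | 1/13 | 1/37 |
| bound on $\beta$ | 1.40 | 1.43 | 1.52 | 1.50 | 1.46 | 1.40 | 0.70 |

Every bound is below $\pi/2$. This contradiction proves Theorem 1.

The same estimates control the yield. If $I<\pi/2$, then $-\log\cos(wI)\le-w^2\log\cos I$. Since $\int w^2d\lambda=2\pi\eta_2$, the radiated norm obeys
$$\int d\nu\le-2\eta_2\log\cos I.\tag{11}$$
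For unit amplitudes and $L\ge5$ we have $I<0.1535$ and $M>4$. More than $99.4\%$ of the atoms then end up in the molecule.

We next allow the solitons to move, as happens if the trap is not switched off exactly at the turning point.

**Theorem 2.** *Let $q=\sum_\pm e^{\pm iv(x\mp L/2)}\,\mathrm{sech}(x\mp L/2)$. For every $L\ge0$ this state binds when $|v|$ is small enough. For $L\ge3$ it binds whenever*
$$E_b:=E+\frac{M^3}{96}<0.\tag{12}$$

Since $q$ is even, the set of zeros is symmetric under $\lambda\to-\bar\lambda$. For small $v$ the two simple zeros of Theorem 1 move only slightly, and no others appear. Each must then be its own mirror image, which proves the first claim.

For $L\ge3$, Eq. (9) gives $\beta\le2I(3)<1.48$. Letting $L$ increase shows that there are exactly two zeros for every $v$. Unless they are distinct and imaginary, symmetry forces $\kappa_1=\kappa_2=\kappa$. Equation (4) then gives $\kappa\le M/4$ and $E\ge-2\kappa^3/3\ge-M^3/96$, contrary to (12). This proves the second claim.

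To compare with perturbation theory, let $L\to\infty$ with $v=O(e^{-L/2})$, and put $J=2L/\sinh L$. Up to $o(e^{-L})$, we have $M=4+2J$ and $E=2v^2-\frac23-J-8e^{-L}$, so $E_b=2v^2-8e^{-L}$. The criterion (12) therefore reaches the full escape velocity $2e^{-L/2}$ predicted in Ref. [1].

*Exact interaction energy. —* The molecule in (5) has amplitudes $\kappa_1>\kappa_2$. Put $K=\kappa_1+\kappa_2$ and $\delta=\kappa_1-\kappa_2$. Its density has the standard form [1,7] $\rho=\partial_x^2\log\tau$, where
$$\tau=\delta^2\cosh(y_1+y_2)+K^2\cosh(y_1-y_2)+(K^2-\delta^2)\cos\Omega.\tag{13}$$
Here $y_j=\kappa_j(x-c_j)$ and $\Omega=K\delta t/2+\Omega_0$, with constants $c_1,c_2,\Omega_0$. In this section $M$, $E$ and $E_b$ refer to the molecule alone. By (4), $M=2K$ and $E_b=-K\delta^2/4$.

Peak positions lose their meaning when the solitons merge. We instead define the bond length as twice the mean distance of an atom from the center of mass $X$:
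$$\Delta(t)=\frac2M\int|x-X|\,\rho(x,t)\,dx.\tag{14}$$
This can be read from a density image, and for two equal, well separated lumps it reduces to their distance.

**Theorem 3.** *Every two-soliton molecule satisfies, exactly and at all times,*
$$\frac M8\dot\Delta^2+V_0\Big[e^{-M(\Delta-\Delta_{\rm eq})/2}-2e^{-M(\Delta-\Delta_{\rm eq})/4}\Big]=E_b,\tag{15}$$
*with the constants $V_0$ and $\Delta_{\rm eq}$ given in (17).*

To see this, compare $\log(2\tau/\delta^2)$ with $\frac12\int|x-y|\rho(y)\,dy$. Both have second derivative $\rho$, so their difference is linear in $x$. At infinity they approach $K|x-X_0|$ and $K|x-X|$ respectively, where $X_0=(\kappa_1c_1+\kappa_2c_2)/K$. The difference thus has opposite finite limits at the two ends. It therefore vanishes, and $X=X_0$.

Evaluating both functions at $x=X$ gives
$$e^{K\Delta/2}=A+B\cos\Omega,\tag{16}$$
where
$$A=2+\frac{2K^2}{\delta^2}\cosh\frac{2\kappa_1\kappa_2(c_2-c_1)}K,\qquad B=\frac{2K^2}{\delta^2}-2.$$
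Differentiating and eliminating $\Omega$, we find
$$\dot\Delta^2=\delta^2\Big[-1+2Ae^{-K\Delta/2}-(A^2-B^2)e^{-K\Delta}\Big].$$
Multiplication by $K/4$ gives (15), with
$$V_0=\frac{|E_b|A^2}{A^2-B^2},\qquad \Delta_{\rm eq}=\frac4M\log\frac{A^2-B^2}A.\tag{17}$$

The Morse form, and a logarithmic trajectory like (16), are due to Ref. [5]. With the definition (14) they become exact for all amplitudes and overlaps. The reduced mass is $M/4$. The mechanical energy is precisely the Gross-Pitaevskii energy, measured from that of two free solitons of norm $M/2$ each.

As in Ref. [5], the potential depends on the orbit. For mirror-symmetric molecules, $c_1=c_2$, this dependence can be removed. In that case $A=B+4$. The signed coordinate $Z$ defined by $e^{K\Delta/4}=2\cosh(KZ/4)$ then obeys $\sinh(KZ/4)=\sqrt{B/2}\cos(\Omega/2)$, whence
$$\frac M8\dot Z^2-\frac{M^3}{32}\,\mathrm{sech}^2\frac{MZ}8=E_b.\tag{18}$$
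A $\mathrm{sech}^2$ potential has been used before as a particle model that reproduces collisional shifts [17]. Equation (18) identifies a quantity that follows it exactly.

*Soliton trains. —* We now ask how far Theorem 1 extends to the soliton lattices considered in Refs. [2,5]. Take (2) with all $\eta_n=1$ and gaps $L_n=x_{n+1}-x_n\ge L$. Let $N_c(L)$ be the smallest $N$ for which some such train does not bind.

**Theorem 4.** *As $L\to\infty$,*
$$N_c(L)\,e^{-L}\to C=\min_{\lambda>0}\frac{(1+\lambda^2)\cosh(\pi\lambda/2)}{8\lambda}\simeq0.413.\tag{19}$$
*Suitable trains of $(C+o(1))e^L$ solitons eject arbitrarily many additional small solitons. In contrast, there is an $L_0$ such that every equally spaced train with spacing $L\ge L_0$ binds, whatever its length.*

The proof uses the local chemical potential $\mu=q''/q+2q^2$ and the vector
$$\mathbf n=2q'\,\mathbf i+2\lambda q\,\mathbf j+(\lambda^2+q''/q)\,\mathbf k.$$
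Direct substitution gives $\mathbf n'-[\mathcal A,\mathbf n]=\mu'\mathbf k$. The unit vector $\mathbf m=\Phi^{-1}\mathbf n\Phi/|\mathbf n|$ therefore obeys
$$\mathbf m'=\frac{\mu'}{|\mathbf n|}\,\Phi^{-1}\mathbf k_\perp\Phi,\tag{20}$$
where $\mathbf k_\perp$ is the part of $\mathbf k$ orthogonal to $\mathbf n$. It runs from $\mathbf k$ to $S^{-1}\mathbf kS$, and these endpoints are an angle $2\beta$ apart. In the cell estimates below, all errors are uniform in $N$, in the gaps, and in real $\lambda$.

Cut the line at the midpoints of the gaps. In the cell containing $x_n$, put $y=x-x_n$, $s=\mathrm{sech}\,y$ and $p=q-s$. From $q_m''=q_m-2q_m^3$ we obtain
$$\mu=1+6sp+\mathcal R,\qquad \mathcal R=\frac2q\Big(p^3-\sum_{m\ne n}q_m^3\Big).$$
Since $|q_m'|\le q_m$, both $\mathcal R$ and $|\mathcal R'|$ are bounded by a constant times $\sum q_lq_m$, summed over distinct $l,m\ne n$. The integral of this sum over the cell is $O(Le^{-2L})$.

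Let $\epsilon_n=e^{-L_n}$, with $\epsilon_0=\epsilon_N=0$, and let $p_0=2\epsilon_ne^y+2\epsilon_{n-1}e^{-y}$. In the cell, $p-p_0$ and its derivative are $O(e^{-L}p_0)$, while $\int sp_0=O(Le^{-L})$. Therefore
$$\mu'=12(\epsilon_n-\epsilon_{n-1})\,\mathrm{sech}^2y+O(Le^{-2L})\tag{21}$$
in the $L^1$ norm of the cell.

Moreover $p$, $p'$, $\mu-1$ and $\int p$ are all $O(e^{-L/2})$ in the cell. Up to relative errors of this order, $\mathbf n$ equals its one-soliton value $\mathbf n_0$ and $\Phi=\Phi_0U_n$, where $U_n\in SU(2)$ is constant and
$$\Phi_0=(1+\lambda^2)^{-1/2}D_n\,e^{\lambda y\mathbf k/2}.$$
Multiplying out gives $\Phi_0^{-1}\mathbf n_0\Phi_0=(1+\lambda^2)\mathbf k$, so $\mathbf n$ never vanishes for large $L$. It also gives
$$\Phi_0^{-1}\mathbf k\Phi_0=\frac{(\lambda^2+1-2s^2)\,\mathbf k+2e^{-\lambda y\mathbf k}(s'-\lambda s\mathbf k)\,\mathbf i}{1+\lambda^2}.$$
Only the second term, which is orthogonal to $\mathbf k$, enters (20). We integrate it against (21), using
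$$\int s^3e^{-i\lambda y}dy=\frac{\pi(1+\lambda^2)}{2\cosh(\pi\lambda/2)}.$$
The change of $\mathbf m$ across the cell is then
$$-2f(\lambda)(\epsilon_n-\epsilon_{n-1})\,U_n^{-1}\mathbf jU_n+O(e^{-3L/2}),\qquad f=\frac{4\pi\lambda}{(1+\lambda^2)\cosh(\pi\lambda/2)}.\tag{22}$$
Each soliton thus reflects in proportion to the net force on it.

Let $f_*=\max f=\pi/(2C)$, attained at $\lambda_*\simeq0.53$. Adding the angles, with $|\epsilon_n-\epsilon_{n-1}|\le e^{-L}$, gives
$$\beta\le Ne^{-L}\big[f_*+O(e^{-L/2})\big].$$
This bound persists as the gaps are enlarged. Hence $N_c\ge(C-o(1))e^L$.

For the converse, consider a pair with gap $L$, and take $\lambda>0$. Matching $\Phi$ at the midpoint gives $U_2=e^{\gamma\mathbf k}U_1+O(e^{-L/2})$, with $\gamma=\lambda L/2+2\,\mathrm{arccot}\,\lambda$. By (22), the pair has
$$\beta=2f(\lambda)e^{-L}|\sin\gamma|+O(e^{-3L/2}).$$
Choose $\lambda_L=\lambda_*+O(1/L)$ with $|\sin\gamma|=1$. There the angle is $\beta_*=2f_*e^{-L}(1+o(1))$.

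By (6), two pulses can be placed arbitrarily far apart in such a way that $|a(\lambda_L)|$ is arbitrarily close to $|\cos(\beta_A+\beta_B)|$. Repeating this step, we assemble $\ell=\lfloor\pi/(4\beta_*)\rfloor+1$ pairs into a block $A$ with $\pi/4<\beta_A(\lambda_L)<\pi/2$. For this block $0<|a_A|<|b_A|$ at $\lambda_L$.

Now place two copies of the block a distance $R$ apart, and let $R\to\infty$ with $\lambda_LR\in2\pi\mathbb Z$. Then
$$a(\lambda_L+z/R)\to a_A(\lambda_L)^2-|b_A(\lambda_L)|^2e^{iz}$$
locally uniformly for $\mathrm{Im}\,z>0$. For truncated blocks this follows from the exact form of (6), and the truncation is removed by the uniform $L^1$ continuity of $a$.

The limit has infinitely many zeros on the line $\mathrm{Im}\,z=2\log|b_A/a_A|>0$. By Hurwitz's theorem, for large $R$ the function $a$ has arbitrarily many zeros near $\lambda_L$, and by symmetry near $-\lambda_L$. These are solitons that leave with speeds close to $\lambda_*$. The train contains $4\ell=(C+o(1))e^L$ pulses, which proves (19).

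Finally, let all gaps equal $L$. Complete the train to the infinite lattice $q_\infty=q+P$. By the classical sech series for the Jacobi function, $q_\infty$ is a translate of $c\,\mathrm{dn}(cx)$ for suitable $c$ and modulus. Its chemical potential $\mu_\infty$ is therefore constant. Let $T$ and $T_P$ be the sums of $q_m^3$ over the original and the added solitons. Then
$$\mu_\infty-\mu=4qP+2P^2-\frac{2T_P}{q_\infty}+\frac{2TP}{q\,q_\infty}.$$
Each term is $O(P)$ and has a bounded logarithmic derivative, so $|\mu'|=O(P)$. The integral of $P$ over $[x_1,x_N]$ is $O(e^{-L})$. Outside this interval, the formula $\mu=1+6sp+\mathcal R$ gives the same bound on $\int|\mu'|$. Equation (20) now yields $\beta=O(e^{-L})$ uniformly in $N$. Increasing $L$ pulls the train apart without producing a real zero, which completes the proof.

In conclusion, two in-phase solitons at rest bind at any separation and any amplitude ratio, and the bond length of the resulting molecule follows a Morse law exactly. In long uneven trains, weak reflections can add coherently and produce escaping solitons, with the sharp threshold (19). These results concern the one-dimensional equation (1) with pulses that are fundamental solitons at the moment of release. The splitting at the barrier and transverse corrections are not included.
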